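\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[On Fore--Aft Symmetry of Solitary Waves]{On Fore--Aft Symmetry of Solitary Waves for Kadomtsev--Petviashvili and Gross--Pitaevskii Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solitary waves of KP-I type equations
$$
\pt_x\big(\pt_t u-\pt_x P(D_x)u+\pt_x(u^{q-1})\big)=\Delta_y u
$$
with an integer $q\geq3$ and a general dispersion $P(D_x)$. We prove that every ground state is, after a translation, even in the direction of propagation. The proof uses Steiner rearrangement in Fourier space and covers the modified, three-dimensional, fractional, fifth-order and rotation-modified KP-I equations. We also show that translations give the only zero modes of the linearized operator that break the symmetry. From this we deduce the fore--aft symmetry of least action traveling waves of the three-dimensional Gross--Pitaevskii equation near the speed of sound.
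\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the shape of fully localized waves in long-wave models of Kadomtsev--Petviashvili type. Let $n\geq2$ and write $z=(x,y)\in\R\times\R^{n-1}$, with dual variable $\zeta=(\xi,\eta)$. We study real solutions of
\begin{equation}\tag{gKP}\label{eq:gKP}
\pt_x\big(\pt_t u-\pt_x P(D_x)u+\pt_x(u^{q-1})\big)=\Delta_y u,
\end{equation}
where $P(D_x)$ is a Fourier multiplier in $x$ with symbol $P(\xi)$. For $P(D_x)=-\pt_x^2$ this is the generalized KP-I equation. A \textbf{solitary wave} of speed $c$ is a localized solution $u=Q(x-ct,y)$, and a \textbf{ground state} is a profile $Q$ of least action.

In the integrable case $n=2$, $q=3$, $P(D_x)=-\pt_x^2$, there is the explicit lump solution. It suggests that every ground state has the following two properties after a translation.
\begin{enumerate}
\item[(S1)] \textbf{Cylindrical symmetry}: $Q(x,y)$ depends on $y$ only through $|y|$.
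\item[(S2)] \textbf{Fore--aft symmetry}: $Q(-x,y)=Q(x,y)$.
\end{enumerate}
For $P(D_x)=-\pt_x^2$, de Bouard and Saut constructed ground states in \cite{dBS1}. In \cite{dBS2} they proved (S1) by the reflection method of Lopes \cite{Lo}. That method does not give (S2), because the energy is of higher order in $x$. Moving planes and rearrangements in $z$ are not available either, since the profiles change sign.

In the integrable case, (S2) follows from the work of Liu, Wei and Yang \cite{LWY}, who used inverse scattering to show that the lump is the only ground state. As far as we know, (S2) has remained open in all other cases, including the modified KP-I equation and the KP-I equation in $\R^3$. For the fractional KP-I equation, the symmetry of the profiles was observed numerically in \cite{BBN}.

We prove (S1) and (S2) for all ground states and all subcritical integer powers. The idea comes from the paper of Bugiera, Lenzmann, Schikorra and Sok \cite{BLSS} on Schr\"odinger equations, which builds on \cite{LS}. One rearranges the Fourier transform, and then determines its phase from a Minkowski-sum property of its support.

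\subsection{Setup of the Problem}
The profile $Q$ has to solve
\begin{equation}\label{eq:Q}
m(D)Q=Q^{q-1},\qquad m(\xi,\eta)=\ell(\xi)+\frac{|\eta|^2}{\xi^2},\qquad \ell(\xi)=c+P(\xi).
\end{equation}
The symbol $m$ is defined on the set $U=\{\xi\neq0\}$. Two hypotheses are in force throughout.

\begin{assumption}\label{ass1}
The function $\ell:\R\setminus\{0\}\to\R$ is even and continuous, and $\ell(\xi)\geq c_0(1+|\xi|^\alpha)$ for some $c_0>0$ and $\alpha>0$.
\end{assumption}

\begin{assumption}\label{ass2}
The power $q\geq3$ is an integer, and it is subcritical:
$$
\frac{q}{q-2}>\nu:=\frac n\alpha+\frac{n-1}2 .
$$
\end{assumption}

We use the convention $\wh u(\zeta)=(2\pi)^{-n}\int u(z)e^{-\ii z\cdot\zeta}dz$, so that $\wh{uv}=\wh u*\wh v$. The energy space $X$ is the Hilbert space of real $u\in L^2(\R^n)$ with
$$
\|u\|_X^2=(2\pi)^n\int_{\R^n} m|\wh u|^2\,d\zeta<\infty .
$$
By a solution of \eqref{eq:Q} we mean a critical point in $X$ of the action $\frac12\|u\|_X^2-\frac1q\int u^q$. A ground state is a nonzero solution whose action is minimal among all nonzero solutions.

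\subsection{Existence of Ground States}
Put
$$
J(u)=\frac{\int u^q\,dz}{\|u\|_X^q},\qquad K=\sup_{u\in X\setminus\{0\}}J(u).
$$
The next statement is known for the classical and the fractional equation \cite{dBS1,BBN}. We include a short proof that covers all our symbols.

\begin{theorem}[Existence]\label{thm:ex}
We have $0<K<\infty$, and the supremum is attained. The ground states are exactly the maximizers of $J$ that satisfy $\|Q\|_X^2=\int Q^q$.
\end{theorem}

\subsection{Cylindrical and Fore--Aft Symmetry}
For $f\geq0$ on $\R^n$, let $f^*(\xi,\cdot)$ be the symmetric-decreasing rearrangement of $f(\xi,\cdot)$ in $\R^{n-1}$. Following \cite{BLSS}, we define $u^\sharp$ by
$$
\wh{u^\sharp}=|\wh u|^* .
$$
Our main result is the following.

\begin{theorem}[Symmetry of Ground States]\label{thm:sym}
Let $Q$ be a ground state of \eqref{eq:Q}. Then
$$
Q(z)=\pm Q^\sharp(z-z_0)
$$
for some $z_0\in\R^n$, where the minus sign can occur only for even $q$. On $U$, the Fourier transform of $Q^\sharp$ is continuous and strictly positive. It depends only on $|\xi|$ and $|\eta|$, and it is strictly decreasing in $|\eta|$. In particular, $Q(\cdot+z_0)$ satisfies {\em (S1)} and {\em (S2)}.
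\end{theorem}

\begin{remarks*}
1) Positivity of the Fourier transform gives $|Q^\sharp(z)|<Q^\sharp(0)$ for $z\neq0$. It also gives $\int(Q^\sharp)^k>0$ for every integer $k\geq2$.

2) For $\ell=1+\xi^2$, Gravejat \cite{Gr} showed that $|z|^nQ(z)$ converges along rays to a fixed nonzero multiple of $(1-nx^2/|z|^2)\int Q^{q-1}$. When $q=4$ the integrand has no sign. By 1) the integral is nevertheless nonzero, so ground states of the modified KP-I equation decay at the exact rate $|z|^{-2}$.

3) The proof needs $q$ to be an integer. We do not settle (S2) for the non-integer powers that are also allowed in \cite{dBS1}.
\end{remarks*}

Here is an outline of the proof. The passage from $Q$ to $Q^\sharp$ cannot decrease $J$, so $Q^\sharp$ is again a ground state. Replacing $\wh u$ by $|\wh u|$ is an older device for producing \emph{one} even solitary wave; see \cite{ABS,Bh}. To reach \emph{every} ground state, one has to show that the phase of $\wh Q$ is affine.

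The rigidity theorem of \cite{LS}, which serves this purpose in \cite{BLSS}, requires that $\wh Q$ be continuous and that $\{|\wh Q|>0\}$ be connected. Both conditions fail here. The symbol is singular on $\{\xi=0\}$, and $\wh Q$ has two half-spaces as its set of positivity. We therefore work with $m\wh Q$, which extends continuously across $\{\xi=0\}$. The set where this function is nonzero is stable under $(q-1)$-fold Minkowski sums, and this forces it to be all of $\R^n$.

\subsection{Zero Modes of the Linearized Operator}
The sign and monotonicity of $\wh{Q^\sharp}$ carry spectral information.

\begin{theorem}[Nondegeneracy outside the Symmetric Class]\label{thm:ker}
Let $Q=Q^\sharp$ be a ground state, and let $h\in X$ be a weak solution of
\begin{equation}\label{eq:lin}
m(D)h=(q-1)Q^{q-2}h .
\end{equation}
Then $h=b\cdot\nabla Q+h_0$, where $b\in\R^n$ and $h_0$ satisfies {\em (S1)} and {\em (S2)}.
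\end{theorem}

\begin{remarks*}
1) For the lump, Liu and Wei \cite{LW} proved full nondegeneracy by B\"acklund transformations. We know of no result on the kernel in a non-integrable case. In one dimension, Fourier positivity was applied to such spectral questions by Albert \cite{Al}.

2) We do not prove that $h_0=0$. The uniqueness problem for ground states (see \cite{KS}) remains open outside the integrable case.
\end{remarks*}

\subsection{Fore--Aft Symmetry for the Gross--Pitaevskii Equation}
Traveling waves $\psi(x-ct,y)$ of the Gross--Pitaevskii equation in $\R^3$ solve
\begin{equation}\tag{GP}\label{eq:GP}
\ii c\,\pt_x\psi=\Delta\psi+(1-|\psi|^2)\psi,\qquad \int_{\R^3}|\nabla\psi|^2+\tfrac12(1-|\psi|^2)^2<\infty .
\end{equation}
For every $0<c<\sqrt2$, Mari\c s \cite{Ma} constructed solutions that minimize the action under a Pohozaev constraint, and he proved their axial symmetry. We call them \textbf{least action traveling waves}. As $c$ approaches the speed of sound $\sqrt2$, they form the rarefaction pulses predicted by Jones and Roberts \cite{JR}; see Chiron and Mari\c s \cite{CM}.

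The analogue of (S2) is the relation $\psi(-x,y)=\overline{\psi(x,y)}$. For planar minimizers of large momentum it follows from the uniqueness theorem in \cite{CP}. We are not aware of a proof for the pulses in $\R^3$. Theorems \ref{thm:sym} and \ref{thm:ker} provide one, although the limiting KP profile is not known to be unique.

\begin{theorem}[Symmetry of Rarefaction Pulses]\label{thm:GP}
There is $c_*<\sqrt2$ with the following property. Every least action traveling wave of \eqref{eq:GP} with $c_*<c<\sqrt2$ satisfies
$$
\psi(-x,y)=\overline{\psi(x,y)}\qquad\text{on }\R^3,
$$
after a translation and multiplication by a constant phase.
\end{theorem}

\subsection{Examples}
Theorems \ref{thm:ex}--\ref{thm:ker} apply to the following equations, with any $c>0$.
\begin{itemize}
\item \textbf{Generalized KP-I}: $\ell=c+\xi^2$, with $n=2$ and $q\in\{3,4,5\}$, or with $n=3$ and $q=3$. By \cite{dBS1}, these are all the integer powers for which solitary waves exist in dimensions two and three.
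\item \textbf{Fractional KP-I}: $\ell=c+|\xi|^\alpha$, with $n=2$, $q=3$ and $\alpha>4/5$. This is the full existence range of \cite{BBN}. It contains the KP--Benjamin--Ono equation $\alpha=1$.
\item \textbf{Fifth-order KP-I}: $\ell=c+\mu\xi^2+\xi^4$ with $\mu>-2\sqrt c$. Here any $q\geq3$ is allowed if $n=2$, and $q\in\{3,4\}$ if $n=3$.
\item \textbf{Rotation-modified KP-I}: $\ell=c+\xi^2+\gamma\xi^{-2}$ with $\gamma>0$, and $n,q$ as in the first example.
\end{itemize}

\section{Existence of Ground States}

We write $t'$ for the H\"older conjugate of $t$, and $f^{(k)}$ for the convolution of $k$ copies of $f$.

\subsection{The Energy Space}
On $\{m\leq R\}$ we have $|\xi|\leq CR^{1/\alpha}$ and $|\eta|\leq CR^{1/2+1/\alpha}$, so this set has measure at most $CR^\nu$. Since also $m\geq c_0$, we obtain
\begin{equation}\label{eq:m}
m\geq C^{-1}\langle\zeta\rangle^{\beta}\ \text{ with }\beta=\frac{2\alpha}{\alpha+2},\qquad \frac1m\in L^s(\R^n)\ \text{ for }\nu<s\leq\infty .
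\end{equation}
By Assumption \ref{ass2} we may take $s=q/(q-2)$. The Hausdorff--Young and H\"older inequalities then give, for $u\in X$,
\begin{equation}\label{eq:emb}
\|u\|_{L^q}\leq C\|\wh u\|_{L^{q'}}\leq C\|m^{-1}\|_{L^{q/(q-2)}(\operatorname{supp}\wh u)}^{1/2}\|u\|_X .
\end{equation}
In particular $\wh u\in L^{q'}\cap L^2$ and $u^{q-1}\in L^1$. Equation \eqref{eq:Q} means that $m\wh Q=\wh Q^{(q-1)}$ almost everywhere.

\subsection{Proof of Theorem \ref{thm:ex}}
By \eqref{eq:emb}, $K$ is finite. It is positive, as one sees by taking an even $\wh u\geq0$ in $C_c^\infty(U)$ that is positive at $(1,0)$ and $(q-1,0)$.

Let $\|u_j\|_X=1$ and $\int u_j^q\to K$. Define $v_j$ by $\wh v_j=\mathbf 1_{\{m\leq R\}}\wh u_j$. By \eqref{eq:emb}, we can fix $R$ so large that $\|v_j\|_{L^q}\geq\frac12K^{1/q}$ for large $j$. The $v_j$ are bounded in $L^2$, so $\|v_j\|_{L^\infty}$ is bounded from below. After translations, $|v_j(0)|$ is bounded from below.

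The map $u_j\mapsto v_j(0)$ is a bounded linear functional on $X$. Hence a subsequence converges weakly to some $u\neq0$. By \eqref{eq:m} and Rellich's theorem, we may assume convergence almost everywhere. With $t=\|u\|_X^2\in(0,1]$, the Brezis--Lieb lemma \cite{BL} yields
$$
K=\int u^q+\lim_j\int(u_j-u)^q\leq K\big(t^{q/2}+(1-t)^{q/2}\big).
$$
Therefore $t=1$, the convergence is strong, and $u$ is a maximizer.

A maximizer normalized by $\|Q\|_X^2=\int Q^q$ solves \eqref{eq:Q}. Every nonzero solution satisfies this normalization and has action $(\frac12-\frac1q)J(Q)^{-2/(q-2)}$. This proves the last assertion. \qed

\subsection{Decay in Fourier Space}

\begin{lemma}\label{lem:decay}
If $Q\in X$ solves \eqref{eq:Q}, then $\langle\zeta\rangle^sm\wh Q\in L^1\cap L^\infty$ for all $s\geq0$. In particular, $Q$ is smooth and tends to zero at infinity, and its derivatives lie in $X$.
\end{lemma}

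\begin{proof}
Put $f=|\wh Q|$ and $F=f^{(q-1)}$, so that $mf\leq F$. Since $f\in L^{(q-1)'}$, Young's inequality shows that $F$ and $f$ are bounded.

Fix $\theta_0$ with $\frac{q-2}q<\theta_0<\frac1\nu$. Suppose that $f\in L^{t'}$ for some $q\leq t<\infty$, which is true for $t=q$. Then $F\in L^r$ with $\frac1r=1-\frac{q-1}t$. Let $\theta=\min\{\theta_0,\frac{q-1}t\}$. As $1/m\in L^{1/\theta}$, we get $f\in L^{\tau'}$ with $\frac1\tau=\frac{q-1}t-\theta$. Either $\frac1\tau=0$, or
$$
\frac1\tau\leq\frac1t-\Big(\theta_0-\frac{q-2}q\Big).
$$
After finitely many steps we arrive at $f\in L^1$.

If $\langle\zeta\rangle^sf\in L^1\cap L^\infty$, then $\langle\zeta\rangle^sF\leq C(\langle\cdot\rangle^sf)^{(q-1)}$ lies in $L^1\cap L^\infty$ too. By \eqref{eq:m}, so does $\langle\zeta\rangle^{s+\beta}f$. Induction gives the claim.
\end{proof}

\section{Rearrangements in Fourier Space}

\subsection{Preliminaries}
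Let $\Sigma=\{(\zeta_1,\dots,\zeta_q)\in(\R^n)^q:\sum_j\zeta_j=0\}$. The measure $d\Sigma=d\zeta_1\cdots d\zeta_{q-1}$ on it is invariant under permutations. We set
$$
\Lambda(g_1,\dots,g_q)=\int_\Sigma\prod_{j=1}^qg_j(\zeta_j)\,d\Sigma,\qquad \Lambda(g)=\Lambda(g,\dots,g).
$$
By Young's inequality, $\Lambda$ is bounded on $L^{q'}$. Together with \eqref{eq:emb} and a density argument, this gives
\begin{equation}\label{eq:Lambda}
\int_{\R^n}u_1\cdots u_q\,dz=(2\pi)^n\Lambda(\wh u_1,\dots,\wh u_q)\qquad\text{for }u_1,\dots,u_q\in X.
\end{equation}

\subsection{Rearrangement Inequalities}
The following lemma adapts \cite[Section 3]{BLSS} to the space $X$.

\begin{lemma}\label{lem:rearr}
Let $u\in X$ and $f=|\wh u|$. Then $u^\sharp\in X$, and:
\begin{enumerate}
\item[(i)] $\|u^\sharp\|_X\leq\|u\|_X$, with equality only if $f=f^*$ almost everywhere;
\item[(ii)] $\Lambda(\wh u)\leq\Lambda(f)\leq\Lambda(f^*)$.
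\end{enumerate}
\end{lemma}

\begin{proof}
Since $u$ is real, $f(-\xi,\eta)=f(\xi,-\eta)$. Hence $f^*$ is even in $\xi$ and radial in $\eta$, and $u^\sharp$ is real.

For fixed $\xi$, rearrangement preserves $\int f^2\,d\eta$. Among sets of a given finite measure, the centered ball is the only minimizer of $\int|\eta|^2d\eta$, up to null sets. By the layer cake formula, $\int|\eta|^2f^2\,d\eta$ decreases strictly unless $f(\xi,\cdot)=f^*(\xi,\cdot)$ almost everywhere. Integrating in $\xi$ proves (i).

The first inequality in (ii) is the triangle inequality. For the second, fix $\xi_1,\dots,\xi_q$ with zero sum and apply Lemma \ref{lem:BLL} to the functions $f(\xi_j,\cdot)$. Then integrate over the $\xi_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:sym}}

We first identify the set where the convolution term of the equation is positive. We then determine the phase of $\wh Q$.

\subsection{Positivity across the Singular Hyperplane}

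\begin{lemma}\label{lem:mink}
Let $k\geq2$, and let $G\subset\R^n$ be open and non-empty with $G=-G$. Suppose that every sum of $k$ points of $G$ lies in $G$. Then $G=\R^n$.
\end{lemma}

\begin{proof}
Applying the hypothesis twice shows that every sum of $2k-1$ points of $G$ lies in $G$. Choose balls $B_r(\pm\zeta_0)\subset G$. Take $k-1$ summands from each ball, and let the last summand be any point of $G$. This gives $G+B_{2(k-1)r}(0)\subset G$, and iteration yields $G=\R^n$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $f\in L^1\cap L^\infty$ be nonnegative, even, continuous on $U$, and not identically zero there. Suppose that $mf=f^{(k)}$ on $U$ for some $k\geq2$. Then the continuous function $F=f^{(k)}$ is strictly positive on all of $\R^n$.
\end{lemma}

\begin{proof}
The set $G=\{F>0\}$ is open, non-empty and symmetric, and $f>0$ on $G\cap U$. Let $\zeta_1,\dots,\zeta_k\in G$. Add $(t,0)$ to each of the first $k-1$ points, and subtract $((k-1)t,0)$ from the last one. For small $t\neq0$, the new points lie in $G\cap U$, and their sum is unchanged.

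The function $f$ is positive in a neighborhood of each new point. Hence $F(\zeta_1+\dots+\zeta_k)>0$, and Lemma \ref{lem:mink} applies.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:sym}}
Let $Q$ be a ground state. The function $\Psi=\wh{Q^{q-1}}$ is continuous on $\R^n$, so $\wh Q=\Psi/m$ is continuous on $U$. Put $f=|\wh Q|$ and $F=f^{(q-1)}$. By Lemma \ref{lem:decay}, $f\in L^1\cap L^\infty$.

\medskip
\textbf{Step 1: the modulus.} Since $Q$ maximizes $J$, all the inequalities in Lemma \ref{lem:rearr} are equalities. Thus
\begin{equation}\label{eq:equal}
f=f^*\ \text{ a.e.},\qquad \Lambda(\wh Q)=\Lambda(f).
\end{equation}
Moreover, $Q^\sharp$ is a maximizer with the same normalization as $Q$. By Theorem \ref{thm:ex} it solves \eqref{eq:Q}. Both sides of that equation are continuous on $U$ in Fourier space, so
\begin{equation}\label{eq:f}
mf=F\qquad\text{on }U .
\end{equation}
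Lemma \ref{lem:pos} shows that $F>0$ on $\R^n$.

By \eqref{eq:equal} and Lemma \ref{lem:conv}, $F$ is radial and nonincreasing in $\eta$. Since $m$ is strictly increasing in $|\eta|$, the function $f=F/m$ is positive, radial in $\eta$ and strictly decreasing in $|\eta|$ on $U$. It is even in $\xi$ because $f(-\zeta)=f(\zeta)$.

\medskip
\textbf{Step 2: the phase.} On $U$ we have $|\Psi|=mf=F$, and by continuity $|\Psi|=F$ everywhere. Therefore $\chi=\Psi/F$ is continuous on the whole of $\R^n$, and
$$
|\chi|=1,\qquad \chi(-\zeta)=\overline{\chi(\zeta)},\qquad \wh Q=\chi f .
$$
Consider the finite measure
\begin{equation}\label{eq:mu}
d\mu=f(\zeta_1)\cdots f(\zeta_q)\,d\Sigma ,
\end{equation}
whose density is positive almost everywhere on $\Sigma$. The second identity in \eqref{eq:equal} reads $\int\prod_j\chi(\zeta_j)\,d\mu=\mu(\Sigma)$. Hence $\prod_j\chi(\zeta_j)=1$ almost everywhere on $\Sigma$, and by continuity at every point of $\Sigma$.

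The number $s=\chi(0)$ equals $\pm1$, and evaluation at the origin of $\Sigma$ gives $s^q=1$. Evaluation at $(\zeta,\zeta',-\zeta-\zeta',0,\dots,0)$ gives
$$
\chi(\zeta)\chi(\zeta')=s\,\chi(\zeta+\zeta').
$$
So $s\chi$ is a continuous character of $\R^n$. That is, $\chi(\zeta)=se^{-\ii z_0\cdot\zeta}$ for some $z_0\in\R^n$. We conclude that $Q(z)=sQ^\sharp(z-z_0)$, with $s=1$ if $q$ is odd. \qed

\section{Proof of Theorem \ref{thm:ker}}

Let $Q=Q^\sharp$, $f=\wh Q$, $F=mf$ and $V=f^{(q-2)}$. In Fourier space, \eqref{eq:lin} becomes
\begin{equation}\label{eq:linF}
m\wh h=(q-1)V*\wh h .
\end{equation}
By Lemma \ref{lem:decay}, the derivatives of $Q$ lie in $X$, and they solve \eqref{eq:lin}. The space of solutions is invariant under $z\mapsto-z$ and under orthogonal maps of $y$.

\begin{lemma}\label{lem:odd}
If $h\in X$ solves \eqref{eq:lin} and $h(-z)=-h(z)$, then $h=b\cdot\nabla Q$ for some $b\in\R^n$.
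\end{lemma}

\begin{proof}
We can write $\wh h=\ii\phi f$ with $\phi$ real and odd. By \eqref{eq:linF}, $\ii\phi F=(q-1)V*\wh h$. The right side is a convolution of two $L^2$ functions, and $F$ is continuous and positive. So $\phi$ has a continuous representative on $\R^n$.

Each marginal of the measure $\mu$ in \eqref{eq:mu} has density $fF=mf^2$. Hence $\phi(\zeta_j)\in L^2(\mu)$. Testing \eqref{eq:lin} with $h$, and using \eqref{eq:Lambda} and the permutation symmetry of $\mu$, we find
$$
0=\int_\Sigma\Big(\phi(\zeta_1)^2+(q-1)\phi(\zeta_1)\phi(\zeta_2)\Big)d\mu
=\frac1q\int_\Sigma\Big(\sum_{j=1}^q\phi(\zeta_j)\Big)^2d\mu .
$$
By continuity, $\sum_j\phi(\zeta_j)=0$ everywhere on $\Sigma$. Since $\phi$ is odd, the choice $(\zeta,\zeta',-\zeta-\zeta',0,\dots,0)$ shows that $\phi$ is additive. Therefore $\phi(\zeta)=b\cdot\zeta$.
\end{proof}

For a unit vector $e\in\R^{n-1}$, let $R_e(x,y)=(x,y-2(e\cdot y)e)$.

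\begin{lemma}\label{lem:trans}
If $h\in X$ solves \eqref{eq:lin} and $h\circ R_e=-h$, then $h$ is a multiple of $e\cdot\nabla_yQ$.
\end{lemma}

\begin{proof}
On the half-space $H=\{e\cdot\eta>0\}$, equation \eqref{eq:linF} takes the form
$$
m(\zeta)\wh h(\zeta)=\int_Hk(\zeta,\zeta')\wh h(\zeta')\,d\zeta',\qquad k=(q-1)\big(V(\zeta-\zeta')-V(\zeta-R_e\zeta')\big).
$$
By Theorem \ref{thm:sym} and Lemma \ref{lem:conv}, $V$ is strictly decreasing in $|\eta|$ on $U$. So the symmetric kernel $k$ is positive almost everywhere on $H\times H$.

The function $g=(e\cdot\eta)f$ is positive on $H\cap U$ and solves the same integral equation. Write $\wh h=\phi g$. Then
$$
\iint_{H\times H} k(\zeta,\zeta')g(\zeta)g(\zeta')|\phi(\zeta)|^2\,d\zeta\,d\zeta'=\int_Hm|\wh h|^2<\infty .
$$
We may therefore expand the square and obtain
$$
\frac12\iint_{H\times H}k(\zeta,\zeta')g(\zeta)g(\zeta')|\phi(\zeta)-\phi(\zeta')|^2\,d\zeta\,d\zeta'=\int_Hm|\wh h|^2-\int_Hm|\wh h|^2=0 .
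$$
Thus $\phi$ is constant.
\end{proof}

Now let $h\in X$ be any solution of \eqref{eq:lin}. By Lemma \ref{lem:odd}, $h=b\cdot\nabla Q+h_0$, where $h_0$ is a solution with $h_0(-z)=h_0(z)$. By Lemma \ref{lem:trans}, $h_0-h_0\circ R_e$ is a multiple of $e\cdot\nabla_yQ$. The first of these functions is even under $z\mapsto-z$ and the second is odd, so $h_0=h_0\circ R_e$. As $e$ is arbitrary, $h_0$ satisfies (S1). Together with $h_0(-z)=h_0(z)$, this gives (S2). \qed

\section{Proof of Theorem \ref{thm:GP}}

In this section $n=q=3$ and $\ell=1+\xi^2$. Suppose that the theorem fails. Then there are least action waves $\psi_j$ with speeds $c_j\to\sqrt2$, none of which has the stated symmetry after a translation and a change of phase. Let $\eps_j$, $A_j$, $\varphi_j$ and $Q$ be as in Lemma \ref{lem:CM}. By Theorem \ref{thm:sym}, we may translate so that $Q=Q^\sharp$. Morrey's inequality gives
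\begin{equation}\label{eq:unif}
(A_j,\pt_x\varphi_j)\to-\tfrac16(Q,\sqrt2Q)\qquad\text{in }L^2\cap L^\infty .
\end{equation}

\subsection{The Rescaled Equations}
We omit the index $j$ for the moment. For $\psi=\rho e^{\ii\theta}$, equation \eqref{eq:GP} is the Euler--Lagrange system of the Lagrangian density
\begin{equation}\label{eq:Lag}
|\nabla\rho|^2+\rho^2|\nabla\theta|^2+\tfrac12(1-\rho^2)^2-c(\rho^2-1)\pt_x\theta .
\end{equation}

\begin{lemma}\label{lem:phase}
We have $\|\eps^2\nabla_y\varphi\|_{L^\infty}\leq C\eps^{1/2}$.
\end{lemma}

\begin{proof}
Put $\sigma=\rho^2-1$. Since $A$ is bounded in $W^{1,10}\subset C^{0,1/2}$, in the original variables we have $\|\sigma\|_{C^{0,1/2}}\leq C\eps^2$ and $\|\sigma\|_{L^{10}}\leq C\eps^{3/2}$. The equation for $\theta$ is
\begin{equation}\label{eq:theta}
\operatorname{div}\big((1+\sigma)\nabla\theta\big)=\tfrac c2\pt_x\sigma .
\end{equation}
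As $\nabla\theta\in L^2$, this means that $\nabla\theta=\Pi(\frac c2\sigma e_1-\sigma\nabla\theta)$, where $\Pi=\nabla\Delta^{-1}\operatorname{div}$. The operator $\Pi$ is bounded on $L^2$ and on $L^{10}$, and $\|\sigma\|_{L^\infty}$ is small. A Neumann series therefore gives $\|\nabla\theta\|_{L^{10}}\leq C\eps^{3/2}$.

By Morrey's inequality, the oscillation of $\theta$ on each ball of radius $2$ is at most $C\eps^{3/2}$. The interior $C^{1,1/2}$ estimate \cite[Theorem 8.32]{GT} for \eqref{eq:theta} now yields $\|\nabla\theta\|_{L^\infty}\leq C\eps^{3/2}$. Finally, $|\eps^2\nabla_y\varphi|=\sqrt2\,|\nabla_y\theta|/\eps$ at corresponding points.
\end{proof}

Let $\HH$ be the space of real pairs $W=(A,\varphi)$ with $A\in H^1$ and $\nabla\varphi\in L^2$, where $\varphi$ is taken modulo constants. Write $TW=(A,\pt_x\varphi,\nabla_y\varphi)$. We insert the scaling of Lemma \ref{lem:CM} into \eqref{eq:Lag}, divide by $\eps^6$, and use $c^2=2-\eps^2$. The result is the functional $\|W\|_\eps^2+\int N_\eps(TW)$, where
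\begin{align*}
\|W\|_\eps^2&=\int A^2+(\pt_xA)^2+\frac{\eps^2}2|\nabla_yA|^2+\frac12|\nabla_y\varphi|^2+\frac{(\pt_x\varphi-cA)^2}{\eps^2},\\
N_\eps(A,s,w)&=(2A+\eps^2A^2)\Big(s^2+\frac{\eps^2}2|w|^2\Big)+2A^3+\frac{\eps^2}2A^4-cA^2s .
\end{align*}
Hence $W_j=(A_j,\varphi_j)\in\HH$ satisfies
\begin{equation}\label{eq:weak}
2\langle W_j,Z\rangle_{\eps_j}+\int DN_{\eps_j}(TW_j)\cdot TZ=0
\end{equation}
for all test functions $Z$. Since $TW_j\in L^2\cap L^\infty$, this extends by density to all $Z\in\HH$.

The functional is invariant under
$$
\RR(A,\varphi)(x,y)=\big(A(-x,y),-\varphi(-x,y)\big),
$$
so $\RR W_j$ also solves \eqref{eq:weak}. The identity $\RR W_j=W_j$ in $\HH$ would give the symmetry of $\psi_j$ up to a constant phase. By our hypothesis it fails for every translate of $W_j$.

\subsection{Completing the Proof of Theorem \ref{thm:GP}}

\textbf{Step 1: normalization.} The function $t\mapsto\int Q(x+t,y)\,\pt_xQ(x,y)\,dz$ vanishes at $t=0$ and has positive derivative there. By \eqref{eq:unif} and the intermediate value theorem, we can translate $W_j$ in $x$ by an amount tending to zero so that $\int A_j\pt_xQ=0$. This preserves \eqref{eq:unif}. Define
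$$
Z_j=(a_j,\phi_j)=\frac{W_j-\RR W_j}{\|W_j-\RR W_j\|_{\eps_j}} .
$$
Then $a_j$ is odd in $x$. Since $Q$ is even in $x$, we have $\int a_j\pt_xQ=0$. Subtracting the equations for $W_j$ and $\RR W_j$ gives
\begin{equation}\label{eq:diff}
2\langle Z_j,Z\rangle_{\eps_j}+\int M_jTZ_j\cdot TZ=0\qquad\text{for all }Z\in\HH,
\end{equation}
where $M_j$ is the average of $D^2N_{\eps_j}$ over the segment from $T\RR W_j$ to $TW_j$.

In $D^2N_\eps$, the variable $w$ occurs only through $\eps^2w$. By \eqref{eq:unif}, Lemma \ref{lem:phase} and the evenness of $Q$, the matrices $M_j$ converge uniformly. Their limit is the Hessian of
$$
N_0(A,s,w)=2As^2+2A^3-\sqrt2A^2s
$$
at $(A,s)=-\frac16(Q,\sqrt2Q)$. Note that $N_0(A,\sqrt2A,w)=4A^3$. So on two vectors $(a,\sqrt2a,w)$ and $(v,\sqrt2v,w')$, the limiting bilinear form takes the value $-4Qav$.

\medskip
\textbf{Step 2: compactness.} The functions $a_j$, $\pt_xa_j$, $\eps_j\nabla_ya_j$ and $\nabla\phi_j$ are bounded in $L^2$, and $r_j=\pt_x\phi_j-c_ja_j$ tends to zero in $L^2$. Along a subsequence, $a_j\rightharpoonup a$ and $\nabla\phi_j\rightharpoonup\nabla\phi$ in $L^2$. We have $\pt_x\phi=\sqrt2a$, and therefore $\wh{\nabla_y\phi}=\sqrt2(\eta/\xi)\wh a$. Since also $\pt_xa\in L^2$, it follows that $a\in X$.

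The $L^2$ norm of $\wh a_j$ on $\{|\xi|>R\}$ is at most $C/R$. On $\{|\xi|\leq R,\ |\eta|>R^2\}$ we have
$$
c_j|\wh a_j|\leq R^{-1}|\wh{\nabla_y\phi_j}|+|\wh r_j| .
$$
Thus the high frequencies of $a_j$ are uniformly small as $j\to\infty$, and $a_j\to a$ in $L^2_{\rm loc}$. Since $Q$ tends to zero at infinity, $\int Qa_j^2\to\int Qa^2$. Taking $Z=Z_j$ in \eqref{eq:diff} and passing to the limit gives $2=4\int Qa^2$. In particular, $a\neq0$.

\medskip
\textbf{Step 3: the limit equation.} Let $v$ be real with $\wh v\in C_c^\infty(U)$; such functions are dense in $X$. Take $Z=(v,c_j\pt_x^{-1}v)$ in \eqref{eq:diff}. The term with $\eps_j^{-2}$ vanishes for this choice, and in the limit we obtain
$$
2\langle a,v\rangle_X-4\int Qav=0 .
$$
So $a$ solves \eqref{eq:lin} with $q=3$. As $a$ is odd in $x$, Theorem \ref{thm:ker} shows that $a$ is a multiple of $\pt_xQ$. But $\int a\,\pt_xQ=0$, so $a=0$. This contradicts Step 2. \qed

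\appendix
\section{Some Technical Results}

\begin{lemma}[Brascamp--Lieb--Luttinger \cite{BLL}]\label{lem:BLL}
Let $g_1,\dots,g_q\geq0$ be measurable functions on $\R^d$ that vanish at infinity, and let $g_j^*$ be their symmetric-decreasing rearrangements. Then
$$
(g_1*\dots*g_q)(0)\leq(g_1^**\dots*g_q^*)(0).
$$
\end{lemma}

\begin{lemma}\label{lem:conv}
Let $f,g\in L^1\cap L^\infty(\R^n)$ be nonnegative. Suppose that both are radial and nonincreasing in $\eta$ for every $\xi\neq0$. Then $f*g$ is radial and nonincreasing in $\eta$ for every $\xi$. If $f$ and $g$ are strictly decreasing in $|\eta|$ for $\xi\neq0$, then so is $f*g$.
\end{lemma}

\begin{proof}
Radial symmetry is clear. Let $|\eta_1|<|\eta_2|$, and let $w\mapsto\bar w$ be the reflection of $\R^{n-1}$ that exchanges $\eta_1$ and $\eta_2$. Let $E$ be the open half-space of points closer to $\eta_1$ than to $\eta_2$. Then $(f*g)(\xi,\eta_1)-(f*g)(\xi,\eta_2)$ equals
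$$
\int_\R\int_E\big[f(\xi-\xi',\eta_1-w)-f(\xi-\xi',\eta_2-w)\big]\big[g(\xi',w)-g(\xi',\bar w)\big]\,dw\,d\xi' .
$$
Since $0\in E$, we have $|w|<|\bar w|$ on $E$. Hence both brackets are nonnegative almost everywhere, and both are positive in the strict case.
\end{proof}

The last statement is the main result of \cite{CM} in dimension three, specialized to \eqref{eq:GP}. We have rescaled the amplitude and the variable $y$ of the limit to match \eqref{eq:Q}.

\begin{lemma}[Transonic Limit; Chiron--Mari\c s \cite{CM}]\label{lem:CM}
Let $\psi_j$ be least action traveling waves of \eqref{eq:GP} with speeds $c_j\to\sqrt2$, and put $\eps_j=(2-c_j^2)^{1/2}$. For large $j$ we have $|\psi_j|\geq\frac12$, and
$$
\psi_j(x,y)=\big(1+\eps_j^2A_j(\tilde z)\big)e^{\ii\eps_j\varphi_j(\tilde z)},\qquad \tilde z=\big(\eps_jx,\ \eps_j^2y/\sqrt2\big),
$$
with smooth real functions $A_j$ and $\varphi_j$. Moreover, there is a ground state $Q$ of \eqref{eq:Q}, with $n=q=3$ and $\ell=1+\xi^2$, such that along a subsequence and after translations
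$$
A_j\to-\tfrac16Q,\qquad \pt_x\varphi_j\to-\tfrac{\sqrt2}6Q\qquad\text{in }W^{1,p}(\R^3)\text{ for all }1<p<\infty .
$$
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Al} J. P. Albert, \emph{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. Partial Differential Equations \textbf{17} (1992), 1--22.

\bibitem{ABS} J. P. Albert, J. L. Bona and J.-C. Saut, \emph{Model equations for waves in stratified fluids}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 1233--1260.

\bibitem{Bh} S. Bhattarai, \emph{Existence and positivity properties of solitary waves for a multicomponent long wave--short wave interaction system}, arXiv:1508.07598.

\bibitem{BBN} H. Borluk, G. Bruell and D. Nilsson, \emph{Lump solutions of the fractional Kadomtsev--Petviashvili equation}, arXiv:2304.10257.

\bibitem{dBS1} A. de Bouard and J.-C. Saut, \emph{Solitary waves of generalized Kadomtsev--Petviashvili equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 211--236.

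\bibitem{dBS2} A. de Bouard and J.-C. Saut, \emph{Symmetries and decay of the generalized Kadomtsev--Petviashvili solitary waves}, SIAM J. Math. Anal. \textbf{28} (1997), 1064--1085.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{BL} H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BLSS} L. Bugiera, E. Lenzmann, A. Schikorra and J. Sok, \emph{On symmetry of traveling solitary waves for dispersion generalized NLS}, arXiv preprint (2019).

\bibitem{CM} D. Chiron and M. Mari\c s, \emph{Rarefaction pulses for the nonlinear Schr\"odinger equation in the transonic limit}, Comm. Math. Phys. \textbf{326} (2014), 329--392.

\bibitem{CP} D. Chiron and E. Pacherie, \emph{A uniqueness result for the two-vortex traveling wave in the nonlinear Schr\"odinger equation}, Anal. PDE \textbf{16} (2023).

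\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gr} P. Gravejat, \emph{Asymptotics of the solitary waves for the generalised Kadomtsev--Petviashvili equations}, arXiv:0902.3751.

\bibitem{JR} C. A. Jones and P. H. Roberts, \emph{Motions in a Bose condensate. IV. Axisymmetric solitary waves}, J. Phys. A \textbf{15} (1982), 2599--2619.

\bibitem{KS} C. Klein and J.-C. Saut, \emph{Numerical study of blow up and stability of solutions of generalized Kadomtsev--Petviashvili equations}, arXiv:1010.5510.

\bibitem{LS} E. Lenzmann and J. Sok, \emph{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, arXiv:1805.06294.

\bibitem{LW} Y. Liu and J. Wei, \emph{Nondegeneracy, Morse index and orbital stability of the KP-I lump solution}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 1335--1389.

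\bibitem{LWY} Y. Liu, J. Wei and W. Yang, \emph{Uniqueness of lump solution to the KP-I equation}, Proc. Lond. Math. Soc. \textbf{129} (2024).

\bibitem{Lo} O. Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations \textbf{124} (1996), 378--388.

\bibitem{Ma} M. Mari\c s, \emph{Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Ann. of Math. \textbf{178} (2013), 107--182.

\end{thebibliography}

\end{document}
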